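\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bigO}{\mathcal O}

\begin{document}
\title{Hard edge universality for unimodal invariant matrix ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ratios of the smallest singular values of a matrix drawn uniformly from any unitarily invariant convex body have the same limit law as in the Laguerre ensemble. In particular, the Painlev\'e formula of Atkin, Charlier and Zohren holds for all such bodies of complex matrices. More generally, we treat hard edge $\beta$-ensembles, for all $\beta>0$, with a many-body potential subject only to a monotonicity condition on the confining force. No smoothness, normalisation or limiting density is assumed. The error is $\bigO(\log\log n/\log n)$ in total variation, uniformly over the class. For invariant log-concave matrices, the smallest singular values themselves converge after a deterministic rescaling. The nuclear norm ball shows that the worst rate is $(\log n)^{-1+o(1)}$, and universality fails for every Schatten ball with $p<1$.
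\end{abstract}

\section{Introduction and main results}

Let $X$ be a random $(n+d)\times n$ matrix with real, complex or quaternion entries, and set $\beta=1,2,4$ accordingly. Write $0<x_1<\dots<x_n$ for its singular values and put $\lambda_i=x_i^2$. If $X$ has a density, the $\lambda_i$ have the joint law
\begin{equation}\label{ens}
\frac1Z\,g(x)\,\pi_n(\lambda)\,d\lambda,\qquad \pi_n(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_{i=1}^n\lambda_i^\alpha .
\end{equation}
Here $\alpha=\frac\beta2(d+1)-1$, and $g(x)$ is the average of the density over the matrices with singular values $x$. We study \eqref{ens} for arbitrary $\beta>0$ and $\alpha>-1$, and for Borel weights $g\ge0$ with $0<Z<\infty$.

The weight $g=e^{-\sum\lambda_i}$ gives the Laguerre ensemble, whose smallest points are very well understood. This paper asks for which other weights these results remain true. The ratios $\lambda_i/\lambda_1$ suit this question, because they can be compared across ensembles without any knowledge of the mean density.

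\subsection*{Some known results}

Ram\'irez and Rider \cite{RR} proved that in the Laguerre ensemble, for all $\beta>0$, $\alpha>-1$ and fixed $k$,
\begin{equation}\label{RR}
n(\lambda_1,\dots,\lambda_k)\Longrightarrow(\xi_1,\dots,\xi_k),\qquad n\to\infty,
\end{equation}
where $0<\xi_1<\xi_2<\dots$ is, up to a constant factor, the spectrum of the stochastic Bessel operator. For $\beta=2$ this is the Bessel point process. In that case the law of $\xi_1$ is exponential if $\alpha=0$ \cite{Ed}, and has a Painlev\'e representation in general \cite{TW}. The gap $\xi_2-\xi_1$ was treated in \cite{FW}. Atkin, Charlier and Zohren \cite{ACZ} computed the law of the ratio for $\beta=2$:
\begin{equation}\label{Q}
Q_\alpha(r):=\PP\Big(\frac{\xi_2}{\xi_1}>r\Big)=\frac{1}{4^{\alpha+1}\Gamma(\alpha+1)\Gamma(\alpha+2)}\int_0^\infty x^\alpha e^{I(x;r)}dx,\qquad r>1,
\end{equation}
where $I(x;r)=-\frac14\int_0^x(q_1^2+rq_2^2)(t;r)\log(x/t)\,dt$, and $(q_1,q_2)$ is a particular solution of two coupled Painlev\'e V equations.

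For invariant ensembles, hard edge universality has been proved for product weights $g=\prod_iw(\lambda_i)$. See \cite{KV,ELW} for $\beta=2$ and \cite{DGKV} for $\beta=1,4$. Rider and Waters \cite{RW} treat $\beta\geq1$ and polynomial potentials $V$ such that $V(x^2)$ is uniformly convex. For matrices with i.i.d.\ entries, universality is due to Tao and Vu \cite{TV}. More recently, local limits have been characterised by their loop equations or their conditional laws; see \cite{BH,As}, and the references of \cite{LE} for the hard edge. In the opposite direction, the local statistics at the origin are not universal for the Freud weights $e^{-|x|^p}$ with $p<1$ \cite{CWK,CKM}.

A recurring theme of high-dimensional probability is that convexity can replace a product structure, as in Klartag's central limit theorem \cite{Kl}. For the smallest singular value of a log-concave matrix, tail bounds are known in several cases \cite{FLM}. The singular values in Schatten balls have been studied on the global scale \cite{JKP}, by a reduction to product weights. A general invariant convex body allows no such reduction, and we know of no earlier hard edge limit theorem for this class.

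\subsection*{Statement of results}

\begin{definition}\label{def}
Let $\Lambda\ge1$ and $\chi(t)=\min(t,\Lambda t)$. The weight $g$ is \emph{$\Lambda$-monotone} if $g(x)\ge g(y)$ for all ordered positive vectors $x,y$ such that
\begin{equation}\label{order}
\sum_{j\ge i}\chi(y_j-x_j)\ge0\qquad\text{for } i=1,\dots,n.
\end{equation}
\end{definition}

For $\Lambda=1$, condition \eqref{order} is weak majorisation, so the $1$-monotone weights are the nonincreasing Schur-concave ones. For a smooth weight $g=e^{-V}$, a sufficient condition is
\begin{equation}\label{force}
0\le \frac{\partial V}{\partial x_i}\le\Lambda\frac{\partial V}{\partial x_j}\qquad\text{for } i\le j .
\end{equation}
Indeed, $f_j=\min_{l\ge j}\partial_lV$ is nonnegative and nondecreasing in $j$, and $t\,\partial_jV\ge f_j\chi(t)$ for all real $t$. Summation by parts then shows that $V$ is nondecreasing along the segment from $x$ to $y$. In words, \eqref{force} says that the confining force on a singular value is at most $\Lambda$ times the force on any larger one. Products, mixtures and dilations of $\Lambda$-monotone weights are $\Lambda$-monotone.

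Throughout, $\TV$ is the total variation distance between laws, and
\[
\delta_n=\frac{\log\log n}{\log n}.
\]

\medskip\noindent\textbf{Universality of the smallest singular values}

\begin{theorem}\label{thm1}
Fix $\beta>0$, $\alpha>-1$, $\Lambda\ge1$ and $k\ge2$. There is a constant $C$ such that, for every $n\ge\max(k,3)$ and every $\Lambda$-monotone weight $g$, the ensemble \eqref{ens} satisfies
\begin{equation}
\TV\bigg(\Big(\frac{\lambda_2}{\lambda_1},\dots,\frac{\lambda_k}{\lambda_1}\Big),\Big(\frac{\xi_2}{\xi_1},\dots,\frac{\xi_k}{\xi_1}\Big)\bigg)\le C\delta_n .
\end{equation}
\end{theorem}

Since mixtures of dilations are allowed, the overall scale need not concentrate in Theorem \ref{thm1}. It does concentrate under log-concavity.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose also that $\alpha\ge-\frac12$ and that $g$ is a log-concave function of $x$. Then there is a deterministic number $s>0$, depending on $g$, such that
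\begin{equation}
\TV\big(s(\lambda_1,\dots,\lambda_k),(\xi_1,\dots,\xi_k)\big)\le C\delta_n,
\end{equation}
with $C$ depending only on $\alpha,\beta,\Lambda,k$.
\end{theorem}

We call a function or a set of matrices \emph{invariant} if it is preserved by $X\mapsto UXV$, for all unitary $U,V$ over the field in question. We call a density \emph{unimodal} if its superlevel sets are convex.

\begin{corollary}\label{cor}
Fix $d\ge0$ and $\Lambda\ge1$. The conclusion of Theorem \ref{thm1} holds for an $(n+d)\times n$ random matrix $X$ in each of the following cases.
\begin{itemize}
\item[(a)] The density of $X$ is invariant and unimodal; for instance, $X$ is uniform in an invariant convex body.
\item[(b)] The density of $X$ is proportional to $e^{-F(X^*X)}$, where $F$ is of class $C^1$ and $aI\le\nabla F\le\Lambda aI$ for some $a>0$.
\end{itemize}
In particular, for complex matrices, $\sup_{r>1}|\PP(\lambda_2/\lambda_1>r)-Q_d(r)|\le C\delta_n$. If the density is invariant and log-concave, the conclusion of Theorem \ref{thm2} holds as well.
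\end{corollary}

\begin{proof}
If $x$ is weakly majorised by $y$, then $x$ lies in the convex hull of the signed permutations of $y$ \cite[Section 4.C]{MOA}. In case (a), $g(x)$ is the value of the density at ${\rm diag}(x)$, so $g$ is $1$-monotone. It is log-concave whenever the density is, and $\alpha\ge-\frac12$ for all matrix ensembles. In case (b), $g$ is a mixture over unitary $U$ of the weights $e^{-V_U}$, where $V_U(x)=F(U{\rm diag}(\lambda)U^*)$. Since $2ax_i\le\partial_iV_U\le2\Lambda ax_i$, each $V_U$ satisfies \eqref{force}.
\end{proof}

\begin{remark}
Case (a) covers the unit ball of every unitarily invariant norm. It also covers a Gaussian matrix conditioned to lie in any invariant convex body, however unlikely this event is. By Pr\'ekopa's theorem, invariant log-concave laws are stable under independent sums and under passing to submatrices. For the same reason, the corollary applies to each matrix of a multi-matrix model whose potential is convex and invariant under the simultaneous action $X_a\mapsto UX_aV$, with no restriction on the strength of the interaction. For all these models with complex square matrices, Theorem \ref{thm2} gives Edelman's law $\PP(s\lambda_1>t)=e^{-t}+\bigO(\delta_n)$. In case (b), $F$ need be neither convex nor invariant under conjugation.
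\end{remark}

\medskip\noindent\textbf{Optimality of the rate and of the convexity assumption}

\begin{theorem}\label{thm3}
Let $X$ be uniform in the Schatten ball $\{\sum_i x_i^p\le1\}$ of $\mathbb C^{n\times n}$, where $n\geq3$, and put $\mathsf d_{n,p}=\sup_{r>1}|\PP(\lambda_2/\lambda_1>r)-Q_0(r)|$.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there is $c_\epsilon>0$ such that $\mathsf d_{n,1}\ge c_\epsilon(\log n)^{-1-\epsilon}$.
\item[(b)] For every $0<p<1$ there is $c_p>0$ such that $\mathsf d_{n,p}\ge c_p$.
\end{itemize}
\end{theorem}

\begin{remark}
Thus the largest error in the formula \eqref{Q}, over all invariant convex bodies in $\mathbb C^{n\times n}$, is $(\log n)^{-1+o(1)}$. Part (b) is the counterpart for the ratio of the weak confinement phenomenon of \cite{CWK,CKM}. We do not know whether the factor $\log\log n$ in Theorem \ref{thm1} can be removed. We also do not treat log-concave matrices without any symmetry, for which even sharp tail bounds are posed as an open problem in \cite{FLM}.
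\end{remark}

\subsection*{Outline}

The idea of the proof is as follows. By \eqref{force}, a force that acts on the smallest singular values also acts, up to a constant factor, on each of the roughly $\log n$ dyadic scales above them. Every such scale contributes to the density at the origin. The density therefore exceeds the force by a factor $\log n$, and the force becomes negligible in units of the local spacing.

In Section \ref{sec2} we replace the loop equations, which involve the unknown force, by an inequality in which $g$ does not appear. In Section \ref{sec3} we deduce that the singular values with indices near $\log^4n$ are almost equally spaced. Section \ref{sec4} introduces a model ensemble that does not depend on $g$. In Section \ref{sec5} we bound the law of the smallest points stochastically from both sides in terms of this model. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec6}, and Theorem \ref{thm3} in Section \ref{sec7}. The appendix contains the correlation inequalities that we use.

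Several tools have well-known sources. Changes of variables in log-gases go back to Johansson \cite{Jo}, and optimal local laws were derived from loop equations in \cite{BMP}. Conditioning on the outer particles is the approach of \cite{BEY}; for the Bessel process see \cite{MS}. The log-concavity of ordered eigenvalues is exploited in \cite{BEY,Jn}.

Below, $c$ and $C$ denote positive constants that depend only on $\alpha,\beta,\Lambda,k$. In Sections \ref{sec2}--\ref{sec6} we may assume that $n$ exceeds such a constant, and we write $\delta=\delta_n$.

\section{A loop inequality for monotone weights}\label{sec2}

For $\Im z>0$ and $\eta>0$, define $\zeta_z(x)=x/(x^2-z^2)$ and
\[
m(z)=\sum_j\frac{z}{x_j^2-z^2},\qquad N(\eta)=\sum_j\frac{\eta^2}{x_j^2+\eta^2},\qquad L(\eta)=\sum_j\zeta_{i\eta}(x_j).
\]
We also put $\rho(\eta)=N(\eta)/\eta$, $\mathsf n(\eta)=\#\{j:x_j\le\eta\}$ and $\bar x=\frac1n\sum_jx_j$. The function $2m$ is the Stieltjes transform of the points $\pm x_j$. Hence $\Im m>0$, and $m(i\eta)=i\rho(\eta)$. The function $L$ is decreasing, while
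\begin{equation}\label{dbl}
N(\eta)\le N(\eta')\le(\eta'/\eta)^2N(\eta)\qquad\text{for }\eta\le\eta'.
\end{equation}
For real $x$ and $z=re^{i\vartheta}$ we have $|x^2-z^2|^2=(x^2-r^2)^2+4x^2r^2\sin^2\vartheta$, and so
\begin{equation}\label{sin}
|x^2-z^2|\ge(x^2+r^2)\sin\vartheta .
\end{equation}

Call a real function $\zeta$ \emph{admissible}, for a given configuration, if $\sum_{j\ge i}\chi(\zeta(x_j))\ge0$ for all $i$. A sufficient condition is that, for some positive $a_j$ and $b_j$,
\begin{equation}\label{adm}
\zeta(x_j)\ge a_j-b_j,\qquad b_j/a_j\text{ is nonincreasing},\qquad\Lambda\sum_jb_j\le\sum_ja_j .
\end{equation}
Indeed, $\chi(\zeta(x_j))\ge a_j-\Lambda b_j$. This last sequence has a nonnegative sum and can only change sign from $-$ to $+$.

\begin{proposition}\label{loop}
There is an event $\Omega$ of probability at least $1-1/n$ on which the following holds. Let $c_1,c_2\in\mathbb C$, and let $z_1,z_2$ satisfy $\Im z_a\ge n^{-3}\bar x$, $|z_a|\le n\bar x$ and $N(|z_a|)\ge\log n$. If $\zeta=\Re\sum_ac_a\zeta_{z_a}$ is admissible, then
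\begin{equation}\label{loopineq}
\Re\sum_ac_a\,m(z_a)^2\le CB\log n,\qquad\text{where}\quad B=\sum_a\frac{|c_a|N(|z_a|)}{(\Im z_a)^2}.
\end{equation}
\end{proposition}

\begin{proof}
We first consider a deterministic function $\zeta=\Re\sum_ac_a\zeta_{z_a}$, with any number of terms, such that $\sum_a|c_a|/(\Im z_a)^2\le\frac12$. Write $[\zeta](x,y)=(\zeta(x)-\zeta(y))/(x-y)$. By \eqref{sin} and the Cauchy--Schwarz inequality, with $w(x)=|z|^2/(x^2+|z|^2)$,
\begin{equation}\label{dd}
[\zeta_z](x,y)=-\frac{xy+z^2}{(x^2-z^2)(y^2-z^2)},\qquad|[\zeta_z](x,y)|\le\frac{\sqrt{w(x)w(y)}}{(\Im z)^2}.
\end{equation}
Thus $|[\zeta]|\le\frac12$, and $T(x)=x-\zeta(x)$ is a diffeomorphism of $(0,\infty)$ with $x/2\le T(x)\le3x/2$.

Apply $T$ to every coordinate. In the variables $x$, the measure $\pi_n(\lambda)d\lambda$ is multiplied by a factor $\mathcal J$, where
\begin{align*}
\log\mathcal J={}&\sum_i\log\big(1-[\zeta](x_i,x_i)\big)+(2\alpha+1)\sum_i\log\big(1-[\zeta](x_i,-x_i)\big)\\
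&+\beta\sum_{i<j}\sum_\pm\log\big(1-[\zeta](x_i,\pm x_j)\big).
\end{align*}
By \eqref{dd}, the sums over $i$ are $\bigO(B)$, and $\sum_{i,j}[\zeta](x_i,\pm x_j)^2\le B^2$. Moreover,
\[
-\sum_{i<j}\sum_\pm[\zeta_z](x_i,\pm x_j)=m(z)^2-\sum_i\frac{z^2}{(x_i^2-z^2)^2},
\]
and the last sum has modulus at most $N(|z|)/(\Im z)^2$. Therefore
\[
\log\mathcal J=\beta\,\Re\sum_ac_am(z_a)^2+\bigO(B+B^2).
\]
If $\zeta$ is admissible, then $g(Tx)\ge g(x)$ by Definition \ref{def}. For any event $E$ on which $\zeta$ is admissible, a change of variables then gives $\E[\mathcal J1_E]\le\PP(TE)$. It follows that, for $l\in\mathbb Z$ and $t>0$,
\begin{multline}\label{single}
\PP\Big(2^l\le\bar x<2^{l+1},\ \zeta\text{ admissible},\ B\le2,\ \beta\Re\sum_ac_am(z_a)^2\ge t\Big)\\
\le Ce^{-t}\,\PP\big(2^{l-1}\le\bar x<3\cdot2^l\big).
\end{multline}

It remains to discretise. By scaling it is enough to describe this for $l=0$, in which case $x_n\le2n$. Take parameters as in the statement. By homogeneity we may assume that $B=1$. Then $\sum_a|c_a|/(\Im z_a)^2\le1/\log n$, and in particular $|c_a|\le4n^2$.

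Round the real and imaginary parts of $c_a$ and $z_a$ to multiples of $n^{-100}$, and add a third term with $c_3=n^{-50}$ and $z_3=i$. The rounding changes $\zeta(x_j)$ by $\bigO(n^{-80}x_j)$, whereas the new term adds at least $n^{-53}x_j$. Hence the new function is still admissible. The quantities $B$, $\sum_ac_am(z_a)^2$ and $\sum_a|c_a|/(\Im z_a)^2$ change by $o(1)$.

For each $l$, only $n^{\bigO(1)}$ functions arise in this way. Apply \eqref{single} to each of them, with $t$ a large multiple of $\log n$, and sum over $l$. The probabilities on the right-hand side of \eqref{single} add up to at most $3$, so the union of all these events has probability at most $1/n$. We take $\Omega$ to be its complement.
\end{proof}

\section{The singular values on intermediate scales}\label{sec3}

The arguments of this section are deterministic and take place on $\Omega$. The first lemma is the source of the factor $\log n$.

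\begin{lemma}\label{key}
If $\log^2n\le N(\eta)\le\sqrt n$, then $n^{-2}\bar x<\eta<\bar x$ and $L(\eta)\ge c\,\rho(\eta)\log n$.
\end{lemma}

\begin{proof}
Let $n^{-2}\bar x\le\eta\le\eta'\le n\bar x$ and $N(\eta)\ge\log^2n$. By \eqref{adm}, the function $\Lambda\zeta_{i\eta'}/L(\eta')-\zeta_{i\eta}/L(\eta)$ is admissible. Since $N(\eta)/\eta^2=\rho(\eta)^2/N(\eta)$, each error term in \eqref{loopineq} is $\bigO(1/\log n)$ times the corresponding main term. Hence
\begin{equation}\label{mono}
\frac{\rho(\eta)^2}{L(\eta)}\le2\Lambda\frac{\rho(\eta')^2}{L(\eta')}.
\end{equation}
For $\eta'=n\bar x\ge x_n$ we have $\rho(\eta')\le n/\eta'$ and $L(\eta')\ge n\bar x/(2\eta'^2)$, so that
\begin{equation}\label{top}
\rho(\eta)^2\le4\Lambda nL(\eta)/\bar x .
\end{equation}
As $L(\eta)\le n/(2\eta)$, this gives $N(\eta)^2\le2\Lambda n^2\eta/\bar x$, which is impossible at $\eta=n^{-2}\bar x$. Thus $N(n^{-2}\bar x)<\log^2n$. On the other hand, $(1+u^2)^{-1}\ge1-u/2$ gives $N(\bar x)\ge n/2$. This proves the first assertion.

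Now fix $\eta$ as in the statement. From \eqref{top} and $\rho(\bar x)\ge n/(2\bar x)$ we get $\rho(\bar x)\le8\Lambda L(\bar x)$. By \eqref{mono}, for $\eta\le y\le\bar x$,
\begin{equation}\label{rhoL}
\frac{\rho(y)^2}{L(y)^2}\le\frac{2\Lambda\rho(\bar x)^2}{L(y)L(\bar x)}\le\frac{2\Lambda\rho(\bar x)^2}{L(\bar x)^2}\le C .
\end{equation}
Introduce
\[
H(y)=\int_y^\infty\rho(t)\frac{dt}t=\sum_j\frac{\arctan(x_j/y)}{x_j}.
\]
A termwise comparison shows that $cL\le H\le C(L+\rho)$. By \eqref{rhoL}, $H$ and $L$ are therefore comparable on $[\eta,\bar x]$. On this interval, \eqref{mono} yields
\[
-y\frac{d}{dy}\sqrt{H(y)}=\frac{\rho(y)}{2\sqrt{H(y)}}\ge c\frac{\rho(\eta)}{\sqrt{H(\eta)}}.
\]
Integration gives $H(\eta)\ge c\rho(\eta)\log(\bar x/\eta)$. Finally, $(\bar x/\eta)^2\ge N(\bar x)/N(\eta)\ge\sqrt n/2$ by \eqref{dbl}.
\end{proof}

\begin{lemma}\label{local}
Let $\log^3n\le N(\eta)\le\sqrt n$, and let $z=re^{i\vartheta}$ with $\eta/2\le r\le\eta$ and $\sin\vartheta\ge1/\log n$. Then
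\begin{equation}
|m(z)-i\rho(\eta)|\le\frac{C\rho(\eta)}{\sin\vartheta\,\log n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $N,\rho,L$ for the values at $\eta$. By \eqref{sin},
\[
|\zeta_z(x_j)-\zeta_{i\eta}(x_j)|\le b_j:=\frac8{\sin\vartheta}\,\frac{\eta^2}{x_j^2+\eta^2}\,\zeta_{i\eta}(x_j),\qquad\sum_jb_j\le\frac{4\rho}{\sin\vartheta}.
\]
Put $\sigma=4\Lambda\rho/(L\sin\vartheta)$. By Lemma \ref{key}, $\sigma\le C/(\sin\vartheta\log n)\le C$. For $|\omega|=1$, the function $\sigma\zeta_{i\eta}+\Re[\omega(\zeta_z-\zeta_{i\eta})]$ is admissible by \eqref{adm}. Proposition \ref{loop} gives
\[
\Re\big[\omega(m(z)^2+\rho^2)\big]\le\sigma\rho^2+\frac{C\rho^2\log n}{N\sin^2\vartheta}\le\frac{C\rho^2}{\sin\vartheta\,\log n}.
\]
Maximise over $\omega$, and divide by $|m(z)+i\rho|$, which is at least $\rho$.
\end{proof}

From now on, $K$ is any integer with $\log^4n\le K\le\log^5n$, and
\[
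M=K+1,\qquad J=K\lceil\log n\rceil,\qquad a_j=j^2/M^2\quad(j\ge M).
\]
We split the particles into inner and outer ones, and normalise them as
\begin{equation}\label{uv}
u_i=\lambda_i/\lambda_M\quad(i\le K),\qquad v_j=\lambda_j/\lambda_M\quad(M\le j\le n).
\end{equation}
A sequence $1=v_M<\dots<v_n$ is called \emph{$A$-regular} if
\begin{equation}\label{reg}
\max_{M\le j\le J}\Big|\frac{v_j}{a_j}-1\Big|\le A\delta,\qquad\sum_{j>J}\frac1{v_j}\le\frac{AK}{\log n},\qquad\sum_{j>J}\frac1{\sqrt{v_j}}\ge\frac{K\log n}A .
\end{equation}

\begin{proposition}\label{regular}
There is a constant $A$ such that $v$ is $A$-regular on $\Omega$.
\end{proposition}

\begin{proof}
Define $\eta_*$ by $N(\eta_*)=K$, and put $\rho_*=\rho(\eta_*)=K/\eta_*$. By \eqref{dbl}, Lemmas \ref{key} and \ref{local} apply to every $\eta\in[\eta_*/4,\eta_*\log^2n]$. This range consists of $\bigO(\log\log n)$ dyadic scales. Lemma \ref{local} with $\vartheta=\pi/2$ therefore gives $\rho(\eta)=\rho_*(1+\bigO(\delta))$ throughout the range.

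For such an $\eta$, let $z_0=E+iy$ be the point with $|z_0|=\eta$, $E>0$ and $y=\eta/\log n$. We use Pleijel's formula \cite{Pl},
\begin{equation}\label{pleijel}
\mathsf n(E)=\frac2\pi\Im\int_{i\eta}^{z_0}m(z)\,dz+\bigO\big(y|m(z_0)|\big).
\end{equation}
To verify it, note that $2\Im\int_{i\eta}^{z_0}m(z)dz=\sum_{x=\pm x_j}\operatorname{arccot}\frac{x-E}y-n\pi$, and that
\[
\operatorname{arccot}t=\pi1_{\{t\le0\}}+\frac t{1+t^2}+\bigO\Big(\frac1{1+t^2}\Big).
\]
After summation, the last two terms give $2y\Re m(z_0)$ and $\bigO(y\Im m(z_0))$.

Integrate along the arc $|z|=\eta$ in \eqref{pleijel}, and apply Lemma \ref{local}. The integral of $1/\sin\vartheta$ over the arc is $\bigO(\log\log n)$, so $\mathsf n(E)=\frac2\pi\rho_*E(1+\bigO(\delta))$. This holds for all $E\in[\frac12\eta_*,\frac12\eta_*\log^2n]$. Consequently
\[
x_j=\frac{\pi j}{2\rho_*}(1+\bigO(\delta)),\qquad M\le j\le J,
\]
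which is the first condition in \eqref{reg}. Taking $\eta=x_J$ and using Lemma \ref{key}, we also find
\[
\sum_{j>J}\frac1{x_j^2}\le\frac{2\rho(\eta)}\eta\le\frac{C\rho_*^2}J,\qquad\sum_{j>J}\frac1{x_j}\ge L(\eta)-\frac J{2\eta}\ge c\rho_*\log n .
\]
Since $x_M$ is comparable to $K/\rho_*$, the other two conditions follow.
\end{proof}

\section{A model ensemble}\label{sec4}

For an increasing sequence $v=(v_j)_{j\ge M}$, finite or infinite, define
\[
U_v(u)=-\beta\sum_j\log\Big(1-\frac u{v_j}\Big),\qquad U_v'(u)=\sum_j\frac\beta{v_j-u},\qquad0\le u<v_M .
\]
The model ensemble $\nu$ is the law with density proportional to
\begin{equation}\label{model}
\pi_K(u)\prod_{i=1}^Ke^{-U_a(u_i)},\qquad0<u_1<\dots<u_K<1,
\end{equation}
where $a=(a_j)_{j\ge M}$. It depends only on $K$, $\alpha$ and $\beta$. Its dilation by $\kappa>0$ has the same form, with $U_{\kappa a}$ in place of $U_a$ and with $u_K<\kappa$. We write $\nu_k$ for the marginal of $\nu$ on the first $k$ coordinates.

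\begin{lemma}\label{modelbounds}
There is a constant $R$ such that
\begin{equation}\label{mb}
\E_\nu\log(1/u_1)\le C\log K,\qquad\E_\nu\Pi\le C,\qquad\text{where}\quad\Pi(u)=\sum_{i=1}^K(K\sqrt{u_i}-Ri)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\frac12\min(1,\alpha+1)$ and $\phi(u)=u^{1-b}-u$. Integration by parts produces no boundary terms and gives
\[
\E_\nu\Big[\sum_i\Big(\phi'(u_i)+\alpha\frac{\phi(u_i)}{u_i}\Big)+\beta\sum_{i<j}[\phi](u_i,u_j)\Big]=\E_\nu\sum_i\phi(u_i)U_a'(u_i).
\]
Here $\phi'+\alpha\phi/u=(1+\alpha-b)u^{-b}-(1+\alpha)$ and $[\phi]\ge-1$. Also, $\phi(u)U_a'(u)\le(1-u)U_a'(u)\le\beta\sum_j1/a_j\le CK$. Hence $\E_\nu u_1^{-b}\le CK^2$, and the first bound follows from Jensen's inequality.

For the second bound, note that $U_a'\ge U_a'(0)\ge\beta K$. By (F1) in the appendix, $\nu$ is stochastically dominated by the Laguerre law with density proportional to $\pi_K(u)e^{-\beta K\sum u_i}$ on $(0,\infty)$. We claim that under this Laguerre law
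\begin{equation}\label{tail}
\PP(K\sqrt{u_i}>\eta)\le2e^{-c\eta^2},\qquad Ri\le\eta\le K .
\end{equation}
Since $u_i<1$ under $\nu$, this gives $\E_\nu\Pi\le\sum_i\int_{Ri}^\infty2e^{-c\eta^2}d\eta\le C$.

To prove \eqref{tail}, let $N$ and $\mathsf n$ refer to the $K$ points $K\sqrt{u_i}$. Put $w_i=\eta^2/(K^2u_i+\eta^2)$, so that $N=N(\eta)=\sum_iw_i$. For $\tau=\pm\frac12$, the change of variables $u_i\mapsto u_i(1+\tau w_i)$ shows that $\E\mathcal J_\tau=1$, where
\begin{align*}
\log\mathcal J_\tau={}&\sum_i\big(\log(1+\tau w_i^2)+\alpha\log(1+\tau w_i)\big)\\
&+\beta\sum_{i<j}\log(1+\tau w_iw_j)-\tau\beta\eta^2\Big(1-\frac NK\Big).
\end{align*}
In particular,
\[
\log\mathcal J_{1/2}\ge\frac\beta8N^2-CN-\frac\beta2\eta^2,\qquad\log\mathcal J_{-1/2}\ge\frac\beta2\eta^2\Big(1-\frac NK\Big)-C(N^2+N).
\]
By Markov's inequality there are constants $c_1\le\frac12$ and $C_1\ge1$ such that, for $1\le\eta\le K$, each of the events $N(\eta)>C_1\eta$ and $N(\eta)<c_1\eta$ has probability at most $e^{-c\eta^2}$. Now take $\theta=c_1/(4C_1)$, and use the inequality $N(\theta\eta)\le\mathsf n(\eta)+2\theta^2N(\eta)$. For $1/\theta\le\eta\le K$ we obtain $\mathsf n(\eta)\ge c_1\theta\eta/2$, outside an event of probability at most $2e^{-c\eta^2}$. This is \eqref{tail}, with $R=2/(c_1\theta)$.
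\end{proof}

\begin{lemma}\label{forces}
For every $A$ there is $C_A$ such that the following holds for large $n$, with $\kappa=1+C_A\delta$. If $v$ is $A$-regular, then
\begin{equation}\label{fc}
U_{\kappa a}'(u)\le U_v'(u)\qquad\text{and}\qquad U_{\kappa v}'(u)\le U_a'(u),\qquad0<u<1 .
\end{equation}
\end{lemma}

\begin{proof}
For $M\le j\le J$, both $\kappa a_j-v_j$ and $\kappa v_j-a_j$ are at least $(C_A/2-A)\delta a_j$. So if $C_A>2A$, both inequalities hold term by term in this range. Each of the terms with $M\le j\le2M$ leaves a margin of at least $c(C_A/2-A)\delta$. The terms with $j>J$ on the left-hand sides add up to at most $C(1+A)K/\log n$. The total margin exceeds this when $C_A$ is large.
\end{proof}

\section{Comparison with the model ensemble}\label{sec5}

We return to the ensemble \eqref{ens}, in the variables \eqref{uv}. Let $A$ be the constant of Proposition \ref{regular}, and let $G$ be the event that $v$ is $A$-regular. Then $\PP(G)\ge1-1/n$, and $G$ belongs to the $\sigma$-algebra $\mathcal F$ generated by $\lambda_M,\dots,\lambda_n$. We fix $\kappa=1+C_{3A}\delta$, so that \eqref{fc} holds for all $3A$-regular sequences. The aim of this section is the following result.

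\begin{proposition}\label{main}
Let $p_k$ be the conditional law of $(u_1,\dots,u_k)$ given $\mathcal F$. Then $\E\,\TV(p_k,\nu_k)\le C\delta$.
\end{proposition}

Because $g$ is nonincreasing, it pushes the inner particles towards the origin, and this gives one of the two comparisons at once. The main task is to show that it does not push them far.

\subsection{Coupling the inner and outer particles}

We choose coordinates in which raising an inner particle lowers the outer ones, by enough to make $g$ increase. For $t\ge1$, put
\[
\psi(t)=\min(t-1,1),\qquad\Phi_\tau(t)=t-\tau\psi(t),\qquad\tau(u)=\frac{4\Lambda A}{K\log n}\sum_{i=1}^K\sqrt{u_i}.
\]
Note that $\tau(u)\le\tau_0:=4\Lambda A/\log n$. For $0\le\tau\le\tau_0$, the map $\Phi_\tau$ is an increasing bijection of $[1,\infty)$, and $(1-\tau_0)t\le\Phi_\tau(t)\le t$.

Define $\tilde v$ by $v_j=\Phi_{\tau(u)}(\tilde v_j)$, and let $\tilde G$ be the event that $\tilde v$ is $2A$-regular. Since $\tau_0=o(\delta)$, we have $G\subset\tilde G$. For the same reason, $v^*=\Phi_{\tau_0}(\tilde v)$ is $3A$-regular on $\tilde G$.

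\begin{lemma}\label{couple}
There is a constant $C_2$ such that the following holds with $\epsilon=C_2/\log n$. On $\tilde G$, the conditional law of $u$ given $(\lambda_M,\tilde v)$ has a nondecreasing density with respect to the probability measure
\begin{equation}
\mu(du)\propto\pi_K(u)\prod_{i=1}^Ke^{-U_{v^*}(u_i)-2\epsilon K\sqrt{u_i}}\,du,\qquad0<u_1<\dots<u_K<1 .
\end{equation}
\end{lemma}

\begin{proof}
The conditional density is proportional to $g\cdot\pi_K(u)\,e^{-\mathcal U(u,\tau(u))}$, where, with $v_j=\Phi_\tau(\tilde v_j)$,
\[
e^{-\mathcal U(u,\tau)}=\prod_{i\le K,\,j\ge M}(v_j-u_i)^\beta\prod_{M\le j<l}(v_l-v_j)^\beta\prod_{j>M}v_j^\alpha\big(1-\tau\psi'(\tilde v_j)\big).
\]

We first show that the factor $g$ is nondecreasing in $u$. Let $u\le u'$ coordinatewise, and put $\Delta=\sum_i(\sqrt{u_i'}-\sqrt{u_i})$. In passing from $u$ to $u'$, the inner singular values rise by a total of $x_M\Delta$, and no outer singular value rises. We have $\psi(\tilde v_j)=1$ for $j>J$. So by \eqref{reg}, the outer singular values fall by a total of at least
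\[
x_M\sum_{j>J}\frac{\tau(u')-\tau(u)}{2\sqrt{\tilde v_j}}\ge x_M\,\frac{4\Lambda A\Delta}{2K\log n}\cdot\frac{K\log n}{2A}=\Lambda x_M\Delta .
\]
Thus \eqref{order} holds, with the new configuration in the role of $x$ and the old one in the role of $y$. Hence $g$ does not decrease.

Next we show that $|\partial_\tau\mathcal U|\le CK^2$. Regularity gives $S:=\sum_j1/\tilde v_j\le CK$, and the number of $j$ with $\tilde v_j<2$ is at most $2S$. The function $\psi$ is concave, and $\psi(t)/(t-1)\le2/t$. Therefore
\[
\frac{\psi(\tilde v_j)}{v_j-u_i}\le\frac4{\tilde v_j},\qquad0\le\frac{\psi(\tilde v_l)-\psi(\tilde v_j)}{v_l-v_j}\le\frac4{\tilde v_l}1_{\{\tilde v_j<2\}}\quad(j<l).
\]
The three products thus contribute $\bigO(KS)$, $\bigO(S^2)$ and $\bigO(S)$ to $\partial_\tau\mathcal U$.

Finally, $\partial_{u_i}\mathcal U=U_v'(u_i)\le U_{v^*}'(u_i)$, because $v\ge v^*$. For a suitable $C_2$ we obtain
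\[
\frac{\partial}{\partial u_i}\big[\mathcal U(u,\tau(u))\big]\le U_{v^*}'(u_i)+CK^2\frac{2\Lambda A}{K\log n\sqrt{u_i}}\le U_{v^*}'(u_i)+\frac{\epsilon K}{\sqrt{u_i}},
\]
and the lemma follows.
\end{proof}

\subsection{Absorbing the remaining force}

The measure $\mu$ no longer involves $g$, but it carries the additional force $\epsilon K/\sqrt{u_i}$. We balance this force against the repulsion created by a power map.

\begin{lemma}\label{power}
On $\tilde G$, we have $\E_\mu\log(1/u_l)\le\E_\nu\log(1/u_l)+C\delta$ for all $l\le K$.
\end{lemma}

\begin{proof}
Put $c_0=\min(\alpha+1,\beta/2)$ and $\gamma=2R\epsilon/c_0$, and define
\[
\Theta(z)=\frac{z^{1+\gamma}}{(1+\gamma)\kappa},\qquad0<z\le1 .
\]
By (F1), conditioning $\mu$ on $u_K<\Theta(1)$ can only increase the mean of $\log(1/u_l)$. Under the conditioned law, write $u_i=\Theta(z_i)$. The density of $z$ with respect to $\nu$ is proportional to
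\[
f(z)=\prod_iz_i^{\gamma(\alpha+1)}\prod_{i<j}\Big(\frac{z_j^{1+\gamma}-z_i^{1+\gamma}}{z_j-z_i}\Big)^\beta\prod_ie^{U_a(z_i)-U_{v^*}(\Theta(z_i))-2\epsilon K\sqrt{\Theta(z_i)}}.
\]

We bound $\partial_{z_i}\log f$ from below. Each quotient in the second product equals
\[
(1+\gamma)\int_0^1(tz_i+(1-t)z_j)^\gamma dt,
\]
so it is increasing in both variables. If $z_j<z_i$, its logarithmic derivative in $z_i$ is at least
\[
\frac\gamma{z_i}\,\frac{\int_0^1t\,(tz_i+(1-t)z_j)^\gamma dt}{\int_0^1(tz_i+(1-t)z_j)^\gamma dt}\ge\frac\gamma{2z_i}.
\]
By \eqref{fc},
\[
\Theta'(z)U_{v^*}'(\Theta(z))=\sum_j\frac{\beta z^\gamma}{\kappa v_j^*-z^{1+\gamma}/(1+\gamma)}\le U_{\kappa v^*}'(z)\le U_a'(z).
\]
Also, $\Theta'/\sqrt\Theta\le2/\sqrt z$. Altogether,
\[
\partial_{z_i}\log f\ge\frac{c_0\gamma i}{z_i}-\frac{2\epsilon K}{\sqrt{z_i}}=\frac{2\epsilon}{z_i}\big(Ri-K\sqrt{z_i}\big)\ge-4\epsilon\,\partial_{z_i}\Pi(z).
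\]

The law of $z$ therefore has a nondecreasing density with respect to the probability measure $\nu_*\propto e^{-4\epsilon\Pi}\nu$, to which (F1) applies. By (F1), Jensen's inequality and \eqref{mb},
\[
\E\log(1/z_l)\le\E_{\nu_*}\log(1/z_l)\le\frac{\E_\nu\log(1/z_l)}{\E_\nu e^{-4\epsilon\Pi}}\le e^{C\epsilon}\,\E_\nu\log(1/z_l).
\]
To conclude, use $\log(1/u_l)=\log((1+\gamma)\kappa)+(1+\gamma)\log(1/z_l)$, together with the bounds $\E_\nu\log(1/z_l)\le C\log K$ and $\epsilon\log K\le C\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

We have $\log(1/u_l)\ge0$ and $G\subset\tilde G$. So Lemma \ref{couple}, (F1) and Lemma \ref{power} give
\begin{equation}\label{means}
\E[1_G\log(1/u_l)]\le\E[1_{\tilde G}\log(1/u_l)]\le\E_\nu\log(1/u_l)+C\delta .
\end{equation}
Let $q$ be the dilation of $\nu$ by $\kappa$. The conditional law of $u$ given $\mathcal F$ has, with respect to $q$, a density proportional to
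\[
g\cdot1_{\{u_K<1\}}\prod_ie^{U_{\kappa a}(u_i)-U_v(u_i)}.
\]
On $G$ this function is nonincreasing in $u$, by \eqref{order} and \eqref{fc}. Lemma \ref{tv} then shows that, on $G$,
\[
\TV(p_k,q_k)\le C\sum_{l\le k}\Big(\E[\log(1/u_l)\mid\mathcal F]-\E_\nu\log(1/u_l)+\log\kappa\Big).
\]
Multiply by $1_G$ and take expectations. By \eqref{means}, \eqref{mb} and $\PP(G^c)\le1/n$, we get $\E\,\TV(p_k,q_k)\le C\delta$. Finally, $\TV(q_k,\nu_k)\le C\log\kappa\le C\delta$ by \eqref{dil}.\qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

Take $K=\lceil16\log^4n\rceil$. This value of $K$ is allowed both for ensembles of size $n$ and for ensembles of size $n^2$. Since $\lambda_i/\lambda_1=u_i/u_1$, Proposition \ref{main} shows that in both cases the law of the ratios is within $C\delta_n$ of their law under the same measure $\nu$.

The Laguerre weight is $1$-monotone. Hence every $\Lambda$-monotone ensemble of size $n$ has ratios within $C\delta_n$ of those of the Laguerre ensemble of size $n^2$. We iterate this along the sizes $n_m=n^{2^m}$. Since $\sum_{m\ge0}\delta_{n_m}\le C\delta_n$, the Laguerre ratios converge in total variation along this sequence, to a limit within $C\delta_n$ of the original law. By \eqref{RR}, the limit is the law of $(\xi_2/\xi_1,\dots,\xi_k/\xi_1)$. This proves Theorem \ref{thm1}.

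Now suppose that $g$ is log-concave and $\alpha\ge-\frac12$. The density of $x$ is proportional to $ge^{-W}$, where
\[
W(x)=-(2\alpha+1)\sum_i\log x_i-\beta\sum_{i<j}\big(\log(x_j-x_i)+\log(x_j+x_i)\big).
\]
Every term of $W$ is convex, and $\nabla^2W>0$. Keeping only the pairs $(i,M)$ with $i\le K$, we find
\[
\langle h,\nabla^2W\,h\rangle\ge\beta\sum_{i\le K}\frac{(h_M-h_i)^2+(h_M+h_i)^2}{4x_M^2}\ge\frac{\beta K}2\,\frac{h_M^2}{x_M^2},\qquad h\in\mathbb R^n .
\]
The Brascamp--Lieb inequality \cite{BL} states that $\operatorname{Var}f\le\E\langle\nabla f,(\nabla^2W)^{-1}\nabla f\rangle$ for any log-concave factor $g$. It gives $\operatorname{Var}(\log x_M)\le2/(\beta K)$. With $s_0=\exp(-\E\log\lambda_M)$, we therefore have $\E|\log(s_0\lambda_M)|\le CK^{-1/2}\le C\delta_n$.

Since $s_0\lambda_i=(s_0\lambda_M)u_i$ and $\lambda_M$ is $\mathcal F$-measurable, Proposition \ref{main} and \eqref{dil} give
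\[
\TV\big(s_0(\lambda_1,\dots,\lambda_k),\nu_k\big)\le C\delta_n .
\]
The Laguerre weight is log-concave, and $\TV$ is invariant under a common dilation. We can thus repeat the iteration above. It shows that suitable dilations of the $k$ smallest Laguerre points of size $n_m$ converge in total variation to a law on $(0,\infty)^k$, and that this law is within $C\delta_n$ of that of $s_0(\lambda_1,\dots,\lambda_k)$. By \eqref{RR} and the convergence of types theorem, the limit is a dilation of the law of $(\xi_1,\dots,\xi_k)$. Absorbing this dilation into $s_0$ proves Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Here $\beta=2$, $\alpha=0$ and $0<p\le1$, and constants may depend on $p$ and on the integer $m$ chosen below. The law of the ratios is unchanged if we replace the indicator of the ball by $g=\exp(-\sum_i\lambda_i^{p/2})$, because both are functions of the same homogeneous gauge. Put $\ell_n=\log n$ if $p=1$, and $\ell_n=1$ if $p<1$.

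We first estimate the scale of $\lambda_1$. Let $h=\frac p2\E\sum_i\lambda_i^{p/2-1}$, which is finite. Integration by parts against $\lambda_i/(\lambda_i+\eta^2)$ gives
\[
\E\rho(\eta)^2=\frac p2\,\E\sum_i\frac{\lambda_i^{p/2}}{\lambda_i+\eta^2}\le h .
\]
Since $\mathsf n(\eta)\le2\eta\rho(\eta)$ and $\mathsf n$ takes integer values, it follows that
\begin{equation}\label{count}
\E\,\mathsf n(\eta)\le\min\big(4h\eta^2,\,2\sqrt h\,\eta,\,n\big).
\end{equation}
Insert this in the identity $\sum_ix_i^{p-2}=(2-p)\int_0^\infty\mathsf n(\eta)\eta^{p-3}d\eta$. We obtain
\begin{equation}\label{h}
h\le Ch^{1-p/2}\int_0^\infty\min(t^2,t,n)\,t^{p-3}dt,\qquad\text{so that}\qquad h^{p/2}\le C\ell_n .
\end{equation}

Let $Y=\lambda_1/(\lambda_2-\lambda_1)$ and $S(y)=\PP(Y>y)$, and define $S_\infty$ in the same way from $\xi_1,\xi_2$. Then $\mathsf d_{n,p}=\sup_y|S(y)-S_\infty(y)|$. In the Laguerre ensemble with $\alpha=0$, the variable $n\lambda_1$ is standard exponential and independent of the differences $\lambda_j-\lambda_1$. Hence $S_\infty(y)=\E e^{-y(\xi_2-\xi_1)}$. By \eqref{RR} and \eqref{tail}, all moments of $\xi_2$ are finite, so each derivative of $S_\infty$ is bounded. Moreover, $b:=S_\infty(1)-S_\infty(2)$ is positive. We may assume that $\mathsf d_{n,p}\le b/4$, since otherwise there is nothing to prove.

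In contrast, the high derivatives of $S$ blow up at $0$. With $t_j=\lambda_j-\lambda_1$ for $j\ge2$, the density of $Y$ has the form
\[
-S'(y)=\int t_2\,e^{-f(y;t)}\,\omega(dt),\qquad f(y;t)=(yt_2)^{p/2}+\sum_{j\ge2}(t_j+yt_2)^{p/2},
\]
where $\omega$ is a positive measure that does not depend on $y$. For $j\ge1$, the $j$-th derivative in $y$ of each term of $f$ has the sign $(-1)^{j-1}$. All the terms in Fa\`a di Bruno's formula for $\partial_y^me^{-f}$ therefore have the sign $(-1)^m$. Keeping only one of them, we get, for $m\ge1$,
\[
(-1)^{m+1}S^{(m+1)}(y)\ge c\,y^{p/2-m}\,\Psi(y),\qquad\Psi(y)=\int t_2^{1+p/2}e^{-f(y;t)}\omega(dt).
\]

The function $\Psi$ is nonincreasing. For $y\le1$, this gives
\[
\Psi(y)\ge\int_1^2\Psi(y')\,dy'=\E\big[t_2^{p/2}1_{\{1<Y\le2\}}\big]\ge\E\big[(\lambda_1/2)^{p/2}1_{\{1<Y\le2\}}\big].
\]
The event $\{1<Y\le2\}$ has probability at least $b/2$, while $\PP(\lambda_1\le b/(16h))\le b/4$ by \eqref{count}. Thus $\Psi(y)\ge ch^{-p/2}\ge c/\ell_n$ by \eqref{h}.

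Finally, take the finite difference of order $m+1$ of $S-S_\infty$ at the points $y,2y,\dots,(m+2)y$, where $(m+2)y\le1$. We obtain
\[
2^{m+1}\mathsf d_{n,p}\ge y^{m+1}\big(c\,y^{p/2-m}/\ell_n-C\big).
\]
Choosing $y^{m-p/2}$ to be a small multiple of $1/\ell_n$ yields $\mathsf d_{n,p}\ge c\,\ell_n^{-(m+1)/(m-p/2)}$. For $p<1$ this is part (b). For $p=1$ and $m$ large, it is part (a).\qed

\section{Appendix}

\subsection{Positive association}

The function $(s,t)\mapsto(t-s)_+^\beta$ is totally positive of order two. Consequently, every probability density of the form
\[
q(u)=\pi_K(u)\prod_iw_i(u_i)\,1_{\{0<u_1<\dots<u_K\}},\qquad w_i\ge0,
\]
satisfies $q(u\vee u')q(u\wedge u')\ge q(u)q(u')$. Such densities have the following standard properties \cite[Section 4]{KR}. Monotonicity refers to the coordinatewise order on the support of $q$.
\begin{itemize}
\item[(F1)] Any two nondecreasing functions are nonnegatively correlated under $q$ (the FKG inequality). In particular, a law with a nondecreasing density with respect to $q$ stochastically dominates $q$, and a law with a nonincreasing density is dominated by $q$.
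\item[(F2)] If $f$ is nondecreasing, then its conditional expectation under $q$, given any set of coordinates, is nondecreasing in those coordinates.
\end{itemize}

\subsection{From means to total variation}

Put $D_l=l(\alpha+1)+\beta l(l-1)/2$. Let $q$ be a dilation of $\nu$. Under $q$, given $u_{l+1},\dots,u_K$, the density of $(u_1,\dots,u_l)$ is $\pi_l$ times a nonincreasing function. The same is then true given any subset of these variables. We draw two consequences from this and from the homogeneity of $\pi_l$.

First, let $\varphi$ be any such conditional density of $\log u_l$. Then $e^{-D_ly}\varphi(y)$ is nonincreasing, so $1\ge\int_{-\infty}^y\varphi\ge\varphi(y)/D_l$. That is,
\begin{equation}\label{dens}
\varphi\le D_l .
\end{equation}
Second, for $t\ge1$, the dilation $\nu_k^{(t)}$ of $\nu_k$ by $t$ satisfies $\nu_k^{(t)}\ge t^{-D_k}\nu_k$. Therefore
\begin{equation}\label{dil}
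\TV(\nu_k^{(t)},\nu_k)\le D_k|\log t|\qquad\text{for all }t>0 .
\end{equation}

\begin{lemma}\label{tv}
Let $q$ be a dilation of $\nu$, and let $p=rq$ be a probability measure with $r$ nonincreasing. Then the marginals on the first $k$ coordinates satisfy
\[
\TV(p_k,q_k)\le2\sum_{l=1}^kD_l\big(\E_q\log u_l-\E_p\log u_l\big).
\]
\end{lemma}

\begin{proof}
We start with a one-dimensional inequality. If $Y$ is integrable with density at most $D$, and $f$ is bounded and nonincreasing, then
\begin{equation}\label{oned}
\E|f(Y)-\E f(Y)|\le-4D\Cov(f(Y),Y).
\end{equation}
By the layer cake formula, it suffices to check this for $f=1_{(-\infty,y]}$. Put $F=\PP(Y\le y)$. The left-hand side equals $2F(1-F)$. The bound on the density gives
\[
-\Cov(f(Y),Y)=F(1-F)\big(\E[Y\mid Y>y]-\E[Y\mid Y\le y]\big)\ge F(1-F)\Big(\frac{1-F}{2D}+\frac F{2D}\Big),
\]
which proves \eqref{oned}.

By truncation and monotone convergence, we may assume that $r$ is bounded. From here on, all expectations are under $q$. Let $\mathcal G_l$ be generated by $u_l,\dots,u_k$, with $\mathcal G_{k+1}$ trivial, and put $r_l=\E[r\mid\mathcal G_l]$. Then
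\[
2\TV(p_k,q_k)=\E|r_1-1|\le\sum_{l=1}^k\E|r_l-r_{l+1}|.
\]
By (F2), $r_l$ is nonincreasing in $u_l$. Apply \eqref{oned} and \eqref{dens} to $Y=\log u_l$, conditionally on $\mathcal G_{l+1}$. This gives
\[
\E|r_l-r_{l+1}|\le4D_l\Big(-\Cov(r,Y)+\Cov\big(r_{l+1},\E[Y\mid\mathcal G_{l+1}]\big)\Big).
\]
The last covariance is nonpositive by (F2) and (F1). Since $-\Cov(r,Y)=\E_qY-\E_pY$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} T. Assiotis, Uniqueness for DLR equations of $\mathsf{Sine}_\beta$, arXiv:2609.06832.

\bibitem{ACZ} M. R. Atkin, C. Charlier and S. Zohren, On the ratio probability of the smallest eigenvalues in the Laguerre Unitary Ensemble, \emph{Nonlinearity} \textbf{31} (2018), 1155--1196.

\bibitem{BEY} P. Bourgade, L. Erd\H{o}s and H.-T. Yau, Universality of general $\beta$-ensembles, \emph{Duke Math. J.} \textbf{163} (2014), 1127--1190.

\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

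\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} \textbf{390} (2022), 1017--1079.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{CWK} C. M. Canali, M. Wallin and V. E. Kravtsov, Non-universality in random matrix ensembles with soft level confinement, arXiv:cond-mat/9409123.

\bibitem{CKM} T. Claeys, I. Krasovsky and O. Minakov, Weak and strong confinement in the Freud random matrix ensemble and gap probabilities, arXiv:2209.07253.

\bibitem{DGKV} P. Deift, D. Gioev, T. Kriecherbauer and M. Vanlessen, Universality for orthogonal and symplectic Laguerre-type ensembles, \emph{J. Stat. Phys.} \textbf{129} (2007), 949--1053.

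\bibitem{Ed} A. Edelman, Eigenvalues and condition numbers of random matrices, \emph{SIAM J. Matrix Anal. Appl.} \textbf{9} (1988), 543--560.

\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.

\bibitem{FLM} M. Fernandez V, G. V. Livshyts and S. Mui, On the smallest singular value of log-concave random matrices, arXiv:2508.17745.

\bibitem{FW} P. J. Forrester and N. S. Witte, The distribution of the first eigenvalue spacing at the hard edge of the Laguerre unitary ensemble, \emph{Kyushu J. Math.} \textbf{61} (2007), 457--526.

\bibitem{Jo} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} \textbf{91} (1998), 151--204.

\bibitem{Jn} S. G. G. Johnston, Log-concavity and concentration bounds for $\beta$-ensemble gaps, arXiv:2601.04869.

\bibitem{JKP} M. Juhos, Z. Kabluchko and J. Prochno, Asymptotic theory of Schatten classes, arXiv:2404.07145.

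\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions, \emph{J. Multivariate Anal.} \textbf{10} (1980), 467--498.

\bibitem{Kl} B. Klartag, A central limit theorem for convex sets, \emph{Invent. Math.} \textbf{168} (2007), 91--131.

\bibitem{KV} A. B. J. Kuijlaars and M. Vanlessen, Universality for eigenvalue correlations from the modified Jacobi unitary ensemble, \emph{Int. Math. Res. Not.} (2002), 1575--1600.

\bibitem{LE} Loop equations characterize the Hua--Pickrell, Sine and Airy processes for all $\beta>0$, preprint, arXiv:2612.46321.

\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem{MS} L. Molag and M. Stevens, Universality for conditional measures of the Bessel point process, arXiv:1904.04349.

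\bibitem{Pl} \AA. Pleijel, On a theorem by P. Malliavin, \emph{Israel J. Math.} \textbf{1} (1963), 166--168.

\bibitem{RR} J. A. Ram\'irez and B. Rider, Diffusion at the random matrix hard edge, \emph{Comm. Math. Phys.} \textbf{288} (2009), 887--906.

\bibitem{RW} B. Rider and P. Waters, Universality of the stochastic Bessel operator, arXiv:1610.01637.

\bibitem{TV} T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, \emph{Geom. Funct. Anal.} \textbf{20} (2010), 260--297.

\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} \textbf{161} (1994), 289--309.

\end{thebibliography}
\end{document}
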